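\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Maximal inequalities at stopping times and Dirichlet processes]{Maximal inequalities at stopping times for symmetric Markov processes and their application to Dirichlet processes}
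\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary regular Dirichlet form, we prove that the zero energy part of Fukushima's decomposition has vanishing quadratic variation along all partitions by stopping times, from quasi-every starting point. We also prove that the Riemann sums of the corresponding stochastic integrals converge. Both results come from inequalities of Burkholder--Davis--Gundy type with absolute constants.
\end{abstract}

\maketitle

\section{Introduction}
For a symmetric Hunt process $X$ associated with a regular Dirichlet form $(\cE,\cD(\cE))$ on $L^2(E;m)$ and a function $u\in\cD(\cE)$, we study the process $u(X)$ at stopping times. In general $u(X)$ is not a semimartingale. It admits Fukushima's decomposition \cite{Fu79}
\begin{equation}\label{eq:Fuk}
u(X_t)-u(X_0)=M^u_t+N^u_t,
\end{equation}
where $M^u$ is a martingale and $N^u$ is a continuous process of zero energy, that is, $t^{-1}\EE_m[(N^u_t)^2]\to0$ as $t\to0$. For example, if $X$ is Brownian motion on $\mathbb{R}^d$, then $N^u_t=\frac12\int_0^t\Delta u(X_r)\,dr$ for smooth $u$, while $N^u$ may have unbounded variation for $u\in H^1(\mathbb{R}^d)$. F\"ollmer \cite{Fo81} took \eqref{eq:Fuk} as the model for a Dirichlet process, the sum of a martingale and a process of zero quadratic variation. Bertoin \cite{B86} developed a stronger notion, in which the partitions consist of stopping times.

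These definitions leave open whether the motivating example satisfies them. Is $u(X)$ a Dirichlet process under $\PP_x$ for quasi-every $x$, along all partitions by stopping times? Do the Riemann sums for $\int f(X)\,du(X)$, $f\in\cD(\cE)$, converge along such partitions, as they do for semimartingales? For a general Dirichlet form, the available results concern deterministic partitions under $\PP_m$ \cite{FOT11,LZ94,CFKZ08}. The results that we know beyond this require estimates of the transition density or an underlying semimartingale (see Section \ref{sec:prev}). We have not seen the two questions printed as a conjecture, but as far as we are aware they have been unanswered, even under $\PP_m$. In this paper, we answer both affirmatively for every regular Dirichlet form (Theorems \ref{thm:qv}, \ref{thm:riemann}). We also show that the zero energy property holds pointwise, with $\EE_x$ in place of $\EE_m$, for almost every $x$ (Theorem \ref{thm:energy}).

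The main step is the following inequality (Theorem \ref{thm:main}). For each $u\in\cD(\cE)$ there is a smooth measure $\nu$ with $\nu(E)\le C\cE(u,u)$, whose additive functional $A^\nu$ satisfies
\begin{equation}\label{eq:intro}
\EE_x\Big[\sup_{t\le\tau}|u(X_t)-u(X_0)|^2\Big]\le\EE_x[A^\nu_\tau]
\end{equation}
for quasi-every $x$ and all finite stopping times $\tau$. The constant $C$ is absolute. The energy measure of $u$, which the martingale case would suggest, cannot serve as $\nu$ even for one-dimensional Brownian motion (Example \ref{ex:BM}). We prove a similar inequality for iterated integrals (Theorem \ref{thm:area}).

Our argument has points in common with the work of Ooi and Sobajima \cite{OS26}. They study a subordinated Schr\"odinger form by passing to a Dirichlet form over another reference measure. They identify the range of the square root of the operator with the functions $k$ satisfying $|\la k,\phi\ra_m|\le K\sqrt{\cE(\phi,\phi)}$, and they turn this inequality into a bound for the wave equation at all times \cite[Theorems 3.14, 4.6]{OS26}. We also change the reference measure, by a time change rather than an $h$-transform, and we bound additive functionals rather than waves. We choose the reference measure so that it dominates the energy measure of $u$. Then the energy measure of each resolvent approximation of $u$ is bounded by the reference measure plus an error which satisfies their inequality, and the constants $K$ are square summable over dyadic scales after normalization (Lemma \ref{lem:scale}). This observation is the new point. The resolvent argument for additive functionals goes back to Kipnis and Varadhan \cite{KV86}, and the summation over scales is a Littlewood--Paley estimate as in \cite{S70}.

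In Section \ref{sec:prev}, we fix the setting and recall earlier results on Dirichlet processes. Section \ref{sec:max} contains the maximal inequalities, and Section \ref{sec:appl} applies them to quadratic variations and stochastic integrals. Section \ref{sec:ex} treats examples. Two elementary estimates are proved in Appendix \ref{app}.

We write $\cE(u):=\cE(u,u)$ and $a\wedge b:=\min\{a,b\}$. The letter $C$ denotes an absolute constant which may change from line to line.

\section{Dirichlet processes associated with a Dirichlet form}\label{sec:prev}
Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. Let $(\cE,\cD(\cE))$ be a regular Dirichlet form on $L^2(E;m)$ with generator $\cL$, semigroup $\{T_t\}$ and resolvent $\{G_\alpha\}$. The associated Hunt process $X$ has filtration $\{\cM_t\}$, shifts $\{\theta_t\}$, lifetime $\zeta$ and cemetery $\partial$. Jumps and killing are allowed, and no transition density is assumed. We denote the inner product and the norm of $L^2(E;m)$ by $\la\cdot,\cdot\ra_m$ and $\|\cdot\|_m$.

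All functions vanish at $\partial$. Elements of $\cD(\cE)$ are represented by quasi-continuous Borel versions, and $\cD_b$ is the algebra of bounded elements of $\cD(\cE)$. The exceptional set in a statement holding quasi-everywhere (q.e.) is always enlarged so that the process started outside it never visits it. Only countably many such sets occur in each proof.

Let $\cS_f$ be the set of finite smooth measures. For $\rho\in\cS_f-\cS_f$, let $A^\rho$ be the continuous additive functional with Revuz measure $\rho$. The map $\rho\mapsto A^\rho$ is linear and order preserving. For $\nu\in\cS_f$ and all $t>0$,
\begin{equation}\label{eq:revuz}
\EE_m[A^\nu_t]\le t\,\nu(E),\qquad \EE_x[A^\nu_t]<\infty\quad\text{for q.e. }x.
\end{equation}
See \cite[Section 5.1]{FOT11} for details. We use the following three known theorems.

\begin{theorem}[{\cite[Theorems 5.2.2, 5.2.3]{FOT11}}]\label{thm:F}
For $u\in\cD(\cE)$, there is a unique decomposition \eqref{eq:Fuk} into a martingale additive functional $M^u$ of finite energy and a continuous additive functional $N^u$ of zero energy. Under $\PP_x$, for q.e. $x$, the process $M^u$ is a square integrable martingale. The Revuz measure $\mu_{\la u\ra}$ of $\la M^u\ra$ has mass at most $2\cE(u)$. For $a,b,\phi\in\cD_b$, the Revuz measure of $\la M^a,M^b\ra$ satisfies
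\begin{equation}\label{eq:enmeas}
\int_E\phi\,d\mu_{\la a,b\ra}=\cE(a\phi,b)+\cE(b\phi,a)-\cE(ab,\phi).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.4.2]{FOT11}}]\label{thm:BV}
Let $u\in\cD(\cE)$ and $\rho\in\cS_f-\cS_f$. If $\cE(u,\phi)=\int_E\phi\,d\rho$ for all $\phi\in\cD_b$, then $N^u=-A^\rho$.
\end{theorem}

\begin{theorem}[{\cite[Section 6.2]{FOT11}, \cite[Section 5.2]{CF12}}]\label{thm:TC}
Let $\mu\in\cS_f$ satisfy $\mu\ge\varphi m$ for a strictly positive function $\varphi$. Set $\kappa_r:=\inf\{t:A^\mu_t>r\}$ and $Y_r:=X_{\kappa_r}$. Outside an exceptional set, $Y$ is a $\mu$-symmetric Hunt process with filtration $\{\cM_{\kappa_r}\}$. Its Dirichlet form is the regular form $(\cE,\cD_e(\cE)\cap L^2(E;\mu))$ on $L^2(E;\mu)$, where $\cD_e(\cE)$ is the extended Dirichlet space. The two forms have the same exceptional sets, quasi-continuous functions and smooth measures.
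\end{theorem}

Let $\cC$ be the space of all $u\in\cD_b$ for which there is $k_u\in L^1(E;m)$ such that $\cE(u,\phi)=\int_E k_u\phi\,dm$ for all $\phi\in\cD_b$. For $u\in\cC$, Theorem \ref{thm:BV} gives $N^u_t=-\int_0^tk_u(X_r)\,dr$, so $u(X)$ is a semimartingale. The space $\cC$ contains $G_1(L^1\cap L^\infty)$, which is $\cE_1$-dense in $\cD(\cE)$.

If $\cE(u)=0$, then $M^u=N^u=0$ by Theorems \ref{thm:F} and \ref{thm:BV}, and all our results are trivial. If $\cE(u)>0$, we can choose $u^{(n)}\in G_1(L^1\cap L^\infty)$ such that
\begin{equation}\label{eq:approx}
\cE_1(u-u^{(n)})\le4^{-n}\cE(u),\qquad u^{(n)}\to u\quad\text{q.e.}
\end{equation}
With $u_1:=u^{(1)}$ and $u_j:=u^{(j)}-u^{(j-1)}$, we then have
\begin{equation}\label{eq:series}
\sum_j\sqrt{\cE(u_j)}\le3\sqrt{\cE(u)},\qquad u(X_t)=\sum_ju_j(X_t)\ \text{ for all }t\ge0,\quad\PP_x\text{-a.s. for q.e. }x.
\end{equation}

\begin{definition}[cf. \cite{B86,CMS03}]
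A \emph{random partition} of $[0,T]$ is a sequence $\pi$ of stopping times $0=\tau_0\le\tau_1\le\cdots\le T$ such that, almost surely, $\tau_i=T$ for large $i$. We set $|\pi|:=\sup_i(\tau_{i+1}-\tau_i)$ and
\[
Q^\pi(N):=\sum_i\ \sup_{\tau_i\le t\le\tau_{i+1}}|N_t-N_{\tau_i}|^2 .
\]
A sequence $\{\pi_n\}$ is \emph{fine} under $\PP_x$ if $|\pi_n|\to0$ in $\PP_x$-probability. We call $u(X)$ a \emph{strong Dirichlet process} under $\PP_x$ if $\EE_x[Q^{\pi_n}(N^u)]\to0$ for every $T>0$ and every fine sequence of random partitions of $[0,T]$.
\end{definition}

For semimartingales, Riemann sums and sums of squared increments converge along fine sequences, uniformly on $[0,T]$ in probability \cite[I.4.44, I.4.47]{JS03}.

For \eqref{eq:Fuk}, zero energy gives zero quadratic variation under $\PP_m$ along deterministic partitions \cite[Section 5.2]{FOT11}. Nakao \cite{N85} defined integrals with respect to $N^u$, and Kuwae \cite{K10} extended this calculus under $\PP_x$ for q.e. $x$. Approximations by deterministic Riemann sums under $\PP_m$ are given in \cite{LZ94,CFKZ08}. Results for fixed starting points and deterministic partitions are known for Brownian motion \cite{FP00} and for uniformly elliptic diffusions \cite{R01}. Partitions by stopping times have been treated for $C^1$ functions of Dirichlet processes \cite{B86,CMS03} and for nonsmooth functions of one-dimensional semimartingales \cite{L10}.

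The usual tool for a general form is the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ88}. It does not answer our questions, because a stopping time of $X$ is not a stopping time of the reversed process. Nor can adaptedness be ignored, since the supremum of the sums of squared Brownian increments over all partitions is infinite.

\section{Maximal inequalities at stopping times}\label{sec:max}
For $f,u\in\cC$ and a finite stopping time $\sigma$, we define the It\^o integral
\[
J^{f,u}_{\sigma,t}:=\int_{(\sigma,t]}\big(f(X)_{r-}-f(X_\sigma)\big)\,du(X_r),\qquad t\ge\sigma,
\]
where $f(X)_{r-}$ is the left limit of the process $f(X)$. In the next two theorems, neither $\nu$ nor the exceptional set depends on the stopping times.

\begin{theorem}\label{thm:main}
Let $(\cE,\cD(\cE))$ be a regular Dirichlet form on $L^2(E;m)$ and $u\in\cD(\cE)$. Then there is $\nu\in\cS_f$ with $\nu(E)\le C\cE(u)$ such that, for q.e. $x$ and all finite stopping times $\sigma\le\tau$,
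\[
\EE_x\Big[\sup_{\sigma\le t\le\tau}|u(X_t)-u(X_\sigma)|^2+\sup_{\sigma\le t\le\tau}|N^u_t-N^u_\sigma|^2\Big]\le\EE_x[A^\nu_\tau-A^\nu_\sigma].
\]
\end{theorem}

\begin{theorem}\label{thm:area}
Let $(\cE,\cD(\cE))$ be a regular Dirichlet form on $L^2(E;m)$ and $f,u\in\cC$. Then there is $\nu\in\cS_f$ with $\nu(E)\le C\sqrt{\cE(f)\cE(u)}$ such that, for q.e. $x$ and all finite stopping times $\sigma\le\tau$,
\[
\EE_x\Big[\sup_{\sigma\le t\le\tau}|J^{f,u}_{\sigma,t}|\Big]\le\EE_x[A^\nu_\tau-A^\nu_\sigma].
\]
\end{theorem}

The proofs rest on two lemmas and a proposition. The first lemma assumes for a measure the condition that appears for functions in \cite[Theorem 3.14]{OS26}. For square integrable densities and stationary processes, estimates of this kind are due to \cite{KV86}.

\begin{lemma}\label{lem:dual}
Suppose that $m(E)<\infty$. If $q\in\cS_f-\cS_f$ satisfies $|\int_E\phi\,dq|\le K\sqrt{\cE(\phi)}$ for all $\phi\in\cD_b$, then
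\[
\EE_m\Big[\sup_{t\le s}|A^q_t|^2\Big]\le CsK^2\qquad\text{for all }s>0.
\]
\end{lemma}

\begin{proof}
By the Riesz representation theorem, there is $\psi\in\cD(\cE)$ such that
\[
\cE(\psi,\phi)+s^{-1}\la\psi,\phi\ra_m=\int_E\phi\,dq\quad(\phi\in\cD_b),\qquad \cE(\psi)+s^{-1}\|\psi\|_m^2\le K^2 .
\]
Theorem \ref{thm:BV} with $\rho=q-s^{-1}\psi m$ yields
\[
A^q_t=M^\psi_t-\psi(X_t)+\psi(X_0)+s^{-1}\int_0^t\psi(X_r)\,dr .
\]
Hence $\sup_{t\le s}|A^q_t|\le\sup_{t\le s}|M^\psi_t|+3\sup_{t\le s}|\psi(X_t)|$. By Doob's inequality and \eqref{eq:revuz}, we have $\EE_m[\sup_{t\le s}|M^\psi_t|^2]\le8s\cE(\psi)$. The other term is estimated by Lemma \ref{lem:cap}.
\end{proof}

We first work under the following condition, which will be removed by a time change.
\begin{enumerate}
\item[(L)] $m(E)<\infty$, $f,u\in\cC$, $\mu_{\la f\ra}\le m$ and $\mu_{\la u\ra}\le m$.
\end{enumerate}
For $s>0$, we set $v_s:=s^{-1}G_{1/s}u$ and $w_s:=u-v_s$. These functions are bounded, and
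\begin{equation}\label{eq:res}
\cE(v_s,\phi)=s^{-1}\la w_s,\phi\ra_m,\qquad\phi\in\cD(\cE).
\end{equation}
In particular, $v_s,w_s\in\cC$. If $\{E_\xi\}$ is the spectral family of $-\cL$, then
\begin{equation}\label{eq:square}
\sum_{l\in\mathbb{Z}}2^{-l}\|w_{2^l}\|_m^2=\int_{[0,\infty)}\sum_{l\in\mathbb{Z}}\frac{2^l\xi}{(1+2^l\xi)^2}\ \xi\,d\la E_\xi u,u\ra_m\le4\cE(u).
\end{equation}
We define two elements of $\cS_f-\cS_f$ and a random variable by
\begin{gather*}
q_s:=2\mu_{\la v_s,w_s\ra}-4s^{-1}w_s^2\,m,\qquad p_s:=w_sk_f\,m-\tfrac12\mu_{\la f,w_s\ra},\\
Z_s:=\sup_{t\le s}|w_s(X_t)|+\sup_{t\le s}\big(|A^{q_s}_t|+|A^{p_s}_t|\big)^{1/2}.
\end{gather*}

\begin{lemma}\label{lem:scale}
Under the condition {\rm (L)}, the following hold for every $s>0$.
\begin{enumerate}
\item $\mu_{\la v_s\ra}+\mu_{\la w_s\ra}\le m-q_s$.
\item $|\int_E\phi\,dq_s|+|\int_E\phi\,dp_s|\le7\|w_s\|_m\sqrt{\cE(\phi)}$ for all $\phi\in\cD_b$.
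\item $\EE_m[Z_s^4]\le Cs\|w_s\|_m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $s$. Since $u=v+w$, we have
\[
\mu_{\la v\ra}+\mu_{\la w\ra}=\mu_{\la u\ra}-2\mu_{\la v,w\ra}=\mu_{\la u\ra}-q-4s^{-1}w^2m,
\]
which gives (1).

Set $B:=\cE(w,w^3)$, which is non-negative by Lemma \ref{lem:calc} (1). By \eqref{eq:res}, Lemma \ref{lem:calc} (2) and $\mu_{\la u\ra}\le m$,
\[
B+s^{-1}\|w^2\|_m^2=\cE(u,w^3)\le\big(\tfrac32B\big)^{1/2}\|w\|_m .
\]
Thus $B\le\frac32\|w\|_m^2$. Using this bound and Lemma \ref{lem:calc} (1), we obtain
\begin{equation}\label{eq:w2}
\cE(w^2)\le2\|w\|_m^2,\qquad\|w^2\|_m^2\le\tfrac32s\|w\|_m^2 .
\end{equation}

For $a,\phi\in\cD_b$, put $\ell_a(\phi):=\cE(a,w\phi)-\frac12\int_E\phi\,d\mu_{\la a,w\ra}$. This expression is linear in $a$. By \eqref{eq:res}, the definition of $k_f$ and \eqref{eq:enmeas}, respectively,
\[
\int_E\phi\,dq=-4\ell_v(\phi),\qquad\int_E\phi\,dp=\ell_f(\phi),\qquad\ell_w(\phi)=\tfrac12\cE(w^2,\phi).
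\]
Each of $|\ell_u(\phi)|$, $|\ell_f(\phi)|$ and $|\ell_w(\phi)|$ is at most $2^{-1/2}\|w\|_m\sqrt{\cE(\phi)}$. For the first two this follows from Lemma \ref{lem:calc} (3) and (L), and for the third from \eqref{eq:w2}. Since $\ell_v=\ell_u-\ell_w$ and $9/\sqrt2<7$, we get (2).

Finally, Lemma \ref{lem:cap} for $\phi=w^2$ and \eqref{eq:w2} give $\EE_m[\sup_{t\le s}w(X_t)^4]\le Cs\|w\|_m^2$. Together with (2) and Lemma \ref{lem:dual}, this proves (3).
\end{proof}

The estimate (3) holds under $\PP_m$ and at a fixed time. We now pass to $\PP_x$ and to stopping times, by using the scale $s$ during a period in which the elapsed time is comparable to $s$.

\begin{proposition}\label{prop:L}
Under the condition {\rm (L)}, there is a Borel function $g\ge0$ with $\int_Eg\,dm\le C(m(E)+\cE(f)+\cE(u))$ such that, for q.e. $x$ and all finite stopping times $\sigma\le\tau$,
\[
\EE_x\Big[\sup_{\sigma\le t\le\tau}|u(X_t)-u(X_\sigma)|^2+\sup_{\sigma\le t\le\tau}|J^{f,u}_{\sigma,t}|\Big]\le\EE_x\Big[\int_\sigma^\tau g(X_r)\,dr\Big].
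\]
\end{proposition}

\begin{proof}
By Fatou's lemma, we may assume that $\sigma$ and $\tau$ are bounded. We write the proof for $\sigma=0$. It uses only that $X$ starts outside the exceptional set and is Markov for a filtration in which $\tau$ is a stopping time. By the strong Markov property, it applies equally to $X_{\sigma+\cdot}$, $\{\cM_{\sigma+t}\}$ and $\tau-\sigma$. We may also replace $\tau$ by $\tau\wedge\zeta$, so that $\tau=\int_0^\tau1_E(X_r)\,dr$.

\emph{Step 1: the errors.} Let $s_l:=2^l$ and $I_l:=[s_l,s_{l+1}]$ for $l\in\mathbb{Z}$. Denote by $v^l,w^l,q^l,p^l,Z^l$ the objects defined above for $s=s_{l+1}$. Put
\begin{gather*}
\eta_l:=\sup_{t\in I_l}|w^l(X_t)|+\sup_{t\in I_l}\big(|A^{q^l}_t-A^{q^l}_{s_l}|+|A^{p^l}_t-A^{p^l}_{s_l}|\big)^{1/2},\\
S:=\sum_{l:\,s_l<\tau}\eta_l,\qquad\Theta:=\sum_{l:\,s_l<\tau}s_l^{-1}\eta_l^4 .
\end{gather*}
Let $\gamma_l$ be a Borel majorant of $y\mapsto\EE_y[(Z^l)^4]$ with the same $m$-integral, and set $g_0:=\sum_ls_l^{-2}\gamma_l$. By Lemma \ref{lem:scale} (3) and \eqref{eq:square}, we have $\int_Eg_0\,dm\le C\cE(u)$.

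For $0\le r\le s_l$, the interval $I_l$ is contained in $[r,r+s_{l+1}]$, so $\eta_l\le2Z^l\circ\theta_r$. Moreover, $\{\tau>s_l\}\subset\{\tau>r\}\in\cM_r$. The Markov property therefore gives
\[
\EE_x[\eta_l^4;\ \tau>s_l]\le16\,\EE_x[\gamma_l(X_r);\ \tau>r].
\]
Averaging over $r\in[0,s_l]$, dividing by $s_l$ and summing over $l$, we obtain $\EE_x[\Theta]\le16\,\EE_x[\int_0^\tau g_0(X_r)\,dr]$. By H\"older's inequality,
\[
S^2\le\Big(\sum_{l:\,s_l<\tau}s_l^{1/3}\Big)^{3/2}\Theta^{1/2}\le5^{3/2}\tau^{1/2}\Theta^{1/2}\le6(\tau+\Theta).
\]
Consequently,
\begin{equation}\label{eq:S}
\EE_x[\tau+S^2]\le C\,\EE_x\Big[\int_0^\tau(1_E+g_0)(X_r)\,dr\Big].
\end{equation}

\emph{Step 2: the increments.} Fix $n\in\mathbb{N}$ and define the martingales
\[
V_t:=\sum_{l\ge-n}\big(M^{v^l}_{t\wedge s_{l+1}}-M^{v^l}_{t\wedge s_l}\big),\qquad W_t:=\sum_{l\ge-n}\big(M^{w^l}_{t\wedge s_{l+1}}-M^{w^l}_{t\wedge s_l}\big).
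\]
The interval $I_l$ has length $s_l$, so Lemma \ref{lem:scale} (1) yields
\begin{equation}\label{eq:VW}
\la V\ra_\tau+\la W\ra_\tau\le\sum_{l:\,s_l<\tau}(s_l+\eta_l^2)\le2\tau+S^2 .
\end{equation}
On $I_l$, we write $u=v^l+w^l$ and use
\begin{equation}\label{eq:dv}
dv^l(X_r)=dM^{v^l}_r-s_{l+1}^{-1}w^l(X_r)\,dr,
\end{equation}
which follows from \eqref{eq:res}. The increment of $w^l(X)$ over a subinterval of $I_l$ is at most $2\eta_l$ in absolute value, and the drift in \eqref{eq:dv} contributes at most $\eta_l$. Hence
\[
|u(X_t)-u(X_{t\wedge s_{-n}})-V_t|\le3S\qquad\text{for }t\le\tau .
\]
We apply Doob's inequality and \eqref{eq:VW}, and let $n\to\infty$. By the right continuity of $u(X)$ and Fatou's lemma,
\begin{equation}\label{eq:first}
\EE_x\Big[\sup_{t\le\tau}|u(X_t)-u(X_0)|^2\Big]\le C\,\EE_x[\tau+S^2].
\end{equation}
Set $F_t:=f(X_t)-f(X_0)$ and $F^*:=\sup_{t\le\tau}|F_t|$. Applying \eqref{eq:S} and \eqref{eq:first} with $f$ in place of $u$, we find $g_1\ge0$ with $\int_Eg_1\,dm\le C(m(E)+\cE(f))$ and
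\begin{equation}\label{eq:F}
\EE_x[(F^*)^2]\le\EE_x\Big[\int_0^\tau g_1(X_r)\,dr\Big].
\end{equation}

\emph{Step 3: the iterated integral.} We have $dF=dM^f-k_f(X)\,dr$. Integration by parts and the definition of $p^l$ give
\begin{align*}
F_-\,dw^l(X)&=d\big(Fw^l(X)\big)-w^l(X)_-\,dM^f+(w^lk_f)(X)\,dr-d[M^f,M^{w^l}]\\
&=d\big(Fw^l(X)\big)-w^l(X)_-\,dM^f+dA^{p^l}+\tfrac12d\la M^f,M^{w^l}\ra-d[M^f,M^{w^l}].
\end{align*}
We add $F_-\,dv^l(X)$, expressed by \eqref{eq:dv}, integrate over $(t\wedge s_l,t\wedge s_{l+1}]$ and sum over $l\ge-n$. With $H_r:=\sum_{l\ge-n}1_{(s_l,s_{l+1}]}(r)\,w^l(X)_{r-}$, the result is
\[
J^{f,u}_{0,t}-J^{f,u}_{0,t\wedge s_{-n}}=\int_0^tF_{r-}\,dV_r-\int_0^tH_r\,dM^f_r+\tfrac12\la M^f,W\ra_t-[M^f,W]_t+R_t .
\]
Here $R_t$ collects the increments of $Fw^l(X)$ and $A^{p^l}$ and the drift terms. For $t\le\tau$, we have $|R_t|\le3F^*S+S^2$ and $|H_t|\le S$.

By Davis' inequality, the expected suprema on $[0,\tau]$ of the two stochastic integrals are at most $C\EE_x[F^*[V]_\tau^{1/2}]$ and $C\EE_x[S[M^f]_\tau^{1/2}]$. The two brackets are estimated by the Kunita--Watanabe inequality. Recall that $\EE_x[[M]_\tau]=\EE_x[\la M\ra_\tau]$ for each of our martingales, and that $\la M^f\ra_\tau\le\tau$ by (L). Using \eqref{eq:VW} and letting $n\to\infty$, we conclude that
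\[
\EE_x\Big[\sup_{t\le\tau}|J^{f,u}_{0,t}|\Big]\le C\,\EE_x\big[\tau+S^2+(F^*)^2\big].
\]
In view of \eqref{eq:S}, \eqref{eq:first} and \eqref{eq:F}, the function $g:=C(1_E+g_0+g_1)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
By homogeneity, we may assume $\cE(f)=\cE(u)=1$. Take a strictly positive function $\varphi$ with $\int_E\varphi\,dm=1$, and set
\[
\mu:=\mu_{\la f\ra}+\mu_{\la u\ra}+\varphi m .
\]
Then $\mu(E)\le5$. Let $Y$ be the process in Theorem \ref{thm:TC}.

We check that $f$ and $u$ satisfy (L) for $Y$. By \eqref{eq:enmeas}, their energy measures are the same for $X$ and $Y$, so they are at most $\mu$. Every bounded $\phi\in\cD_e(\cE)$ has a uniformly bounded approximating sequence in $\cD(\cE)$ \cite[Section 1.1]{CF12}. Hence $\cE(u,\phi)=\int_Ek_u\phi\,dm$ holds for such $\phi$, and $k_u\,dm/d\mu\in L^1(E;\mu)$. The same applies to $f$. Thus Proposition \ref{prop:L} provides a function $g$ for $Y$, and $\nu:=g\mu$ satisfies $\nu(E)\le C$.

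The functional $A^\mu$ is finite, continuous and strictly increasing up to $\zeta$, and $X_t=Y_{A^\mu_t}$ for all $t\ge0$. If $\sigma\le\tau$ are finite stopping times of $X$, then $A^\mu_\sigma\le A^\mu_\tau$ are finite stopping times of $Y$, and
\[
\int_{A^\mu_\sigma}^{A^\mu_\tau}g(Y_r)\,dr=\int_\sigma^\tau g(X_t)\,dA^\mu_t=A^\nu_\tau-A^\nu_\sigma .
\]
The integral $J^{f,u}_{\sigma,t}$ for $X$ equals the corresponding integral for $Y$ between $A^\mu_\sigma$ and $A^\mu_t$, because both are limits of the same Riemann sums. The theorem now follows from Proposition \ref{prop:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $u\in\cC$, the preceding proof with $f=u$ gives a measure of mass at most $C\cE(u)$ which bounds the first supremum.

For general $u$, we use \eqref{eq:series}, discarding the terms with $\cE(u_j)=0$. Let $\nu_j$ be the measure just obtained for $u_j$, and put $c_j:=\sqrt{\cE(u_j)}$ and $c:=\sum_jc_j$. By the Cauchy--Schwarz inequality,
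\[
|u(X_t)-u(X_\sigma)|^2\le c\sum_jc_j^{-1}|u_j(X_t)-u_j(X_\sigma)|^2 .
\]
Hence the first supremum is bounded by means of $\nu':=c\sum_jc_j^{-1}\nu_j$, and $\nu'(E)\le Cc^2\le C\cE(u)$. By \eqref{eq:Fuk} and Doob's inequality for $M^u$, the second supremum is bounded by means of $2\nu'+8\mu_{\la u\ra}$. We take $\nu:=3\nu'+8\mu_{\la u\ra}$.
\end{proof}

Theorem \ref{thm:main} has the following integrated form.

\begin{corollary}\label{cor:occ}
Let $\rho$ be a smooth measure and $\tau$ a finite stopping time. Suppose that $\EE_\rho[\int_0^\tau h(X_t)\,dt]\le K\int_Eh\,dm$ for all Borel functions $h\ge0$. Then, for every $u\in\cD(\cE)$,
\[
\EE_\rho\Big[\sup_{t\le\tau}|u(X_t)-u(X_0)|^2\Big]\le CK\cE(u).
\]
\end{corollary}

\begin{proof}
Let $\nu$ be as in Theorem \ref{thm:main}, and set $h_\delta(x):=\delta^{-1}\EE_x[A^\nu_\delta]$. By the Markov property and \eqref{eq:revuz},
\[
\EE_\rho\Big[\int_0^\tau\delta^{-1}(A^\nu_{t+\delta}-A^\nu_t)\,dt\Big]=\EE_\rho\Big[\int_0^\tau h_\delta(X_t)\,dt\Big]\le K\nu(E).
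\]
The integral on the left tends to $A^\nu_\tau$ as $\delta\to0$. Fatou's lemma gives $\EE_\rho[A^\nu_\tau]\le K\nu(E)$.
\end{proof}

\begin{remark}
Up to the constant, Corollary \ref{cor:occ} contains two inequalities used in \cite{OS26}. For $\rho=m$ and $\tau=t$, it gives $\la u-T_tu,u\ra_m\le Ct\,\cE(u)$. This is the estimate by which subordination with finite mean preserves criticality in \cite[Proposition 3.13]{OS26}. For the form $\cE_\alpha$ and $\tau=\zeta$, it gives the Stollmann--Voigt inequality \cite{SV96}, where $K$ is the supremum of the $\alpha$-potential of $\rho$.
\end{remark}

\section{Application to Dirichlet processes}\label{sec:appl}
In this section, we answer the questions raised in the introduction. The exceptional sets below do not depend on the partitions.

\begin{theorem}\label{thm:qv}
Let $(\cE,\cD(\cE))$ be a regular Dirichlet form on $L^2(E;m)$ and $u\in\cD(\cE)$. Then $u(X)$ is a strong Dirichlet process under $\PP_x$ for q.e. $x$. Moreover, for such $x$ and every fine sequence $\pi_n=\{\tau^n_i\}$ of random partitions of $[0,T]$,
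\[
\sum_i\big(u(X_{\tau^n_{i+1}})-u(X_{\tau^n_i})\big)^2\longrightarrow[M^u]_T\qquad\text{in }L^1(\PP_x).
\]
\end{theorem}

\begin{proof}
Take $u^{(j)}$ as in \eqref{eq:approx}, and let $\nu^{(j)}$ be the measure of Theorem \ref{thm:main} for $u-u^{(j)}$. Since $\sum_j\nu^{(j)}$ is finite, \eqref{eq:revuz} shows that $\EE_x[A^{\nu^{(j)}}_T]\to0$ as $j\to\infty$, for all $T$ and q.e. $x$. The function $k_{u^{(j)}}$ is bounded, say by $K_j$, so $Q^\pi(N^{u^{(j)}})\le K_j^2T|\pi|$. Applying Theorem \ref{thm:main} on each interval of $\pi_n$, we get
\[
\EE_x[Q^{\pi_n}(N^u)]\le2K_j^2T\,\EE_x[|\pi_n|]+2\,\EE_x[A^{\nu^{(j)}}_T].
\]
Letting $n\to\infty$ and then $j\to\infty$ proves the first assertion.

The sums of squared increments of $M^u$ converge to $[M^u]_T$ in probability and have the same finite expectation as $[M^u]_T$. Hence they converge in $L^1(\PP_x)$. The second assertion follows from the first and the Cauchy--Schwarz inequality.
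\end{proof}

For $f,u\in\cD(\cE)$ and a random partition $\pi=\{\tau_i\}$, we set
\[
R^\pi_t(f,u):=\sum_if(X_{\tau_i})\big(u(X_{\tau_{i+1}\wedge t})-u(X_{\tau_i\wedge t})\big).
\]

\begin{theorem}\label{thm:riemann}
Let $(\cE,\cD(\cE))$ be a regular Dirichlet form on $L^2(E;m)$ and $f,u\in\cD(\cE)$. Then, for q.e. $x$, there is an adapted c\`adl\`ag process $I^{f,u}$ such that
\[
\sup_{t\le T}|R^{\pi_n}_t(f,u)-I^{f,u}_t|\longrightarrow0\qquad\text{in }\PP_x\text{-probability}
\]
for every $T>0$ and every fine sequence $\{\pi_n\}$ of random partitions of $[0,T]$.
\end{theorem}

\begin{proof}
Expand $u=\sum_ju_j$ and $f=\sum_kf_k$ as in \eqref{eq:series}, and write $J^{jk}:=J^{f_k,u_j}$. The measures $\nu_{jk}$ given by Theorem \ref{thm:area} satisfy $\sum_{j,k}\nu_{jk}(E)\le C\sqrt{\cE(f)\cE(u)}$. By \eqref{eq:revuz}, for q.e. $x$ and all $T$,
\begin{equation}\label{eq:sum}
\sum_{j,k}\EE_x[A^{\nu_{jk}}_T]<\infty .
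\end{equation}
Hence the series in
\[
I^{f,u}_t:=f(X_0)\big(u(X_t)-u(X_0)\big)+\sum_{j,k}J^{jk}_{0,t}
\]
converges locally uniformly, $\PP_x$-almost surely.

Let $D^{\pi,jk}_t$ be the difference between the It\^o integral $\int_0^tf_k(X)_{r-}\,du_j(X_r)$ and $R^\pi_t(f_k,u_j)$. Then
\[
D^{\pi,jk}_t=\sum_{i:\,\tau_i<t}J^{jk}_{\tau_i,\,\tau_{i+1}\wedge t},
\]
so Theorem \ref{thm:area} gives $\EE_x[\sup_{t\le T}|D^{\pi,jk}_t|]\le\EE_x[A^{\nu_{jk}}_T]$ for every $\pi$. The sum defining $R^\pi$ is almost surely finite and is bilinear in $(f,u)$. By \eqref{eq:series}, we therefore have
\[
I^{f,u}_t-R^\pi_t(f,u)=\sum_{j,k}D^{\pi,jk}_t .
\]
Along a fine sequence, each term tends to zero uniformly in probability, because $f_k(X)$ and $u_j(X)$ are semimartingales. By \eqref{eq:sum}, the tails of the series are small in $L^1(\PP_x)$, uniformly in $\pi$. This proves the theorem.
\end{proof}

\begin{remark}
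Since the limit does not depend on the partitions, it agrees for $m$-almost every $x$ with the integrals of \cite{N85,CFKZ08} whenever those are limits of deterministic Riemann sums under $\PP_m$. Symmetry is used throughout our proofs, and we make no claim for non-symmetric forms.
\end{remark}

Our last result is the pointwise form of the zero energy property.

\begin{theorem}\label{thm:energy}
Let $(\cE,\cD(\cE))$ be a regular Dirichlet form on $L^2(E;m)$ and $u\in\cD(\cE)$. Then
\[
\lim_{t\to0}\frac1t\,\EE_x\Big[\sup_{r\le t}|N^u_r|^2\Big]=0\qquad\text{for }m\text{-almost every }x.
\]
\end{theorem}

\begin{proof}
For $\nu\in\cS_f$, put $a_t(x):=\EE_x[A^\nu_t]$. Then $a_{k\delta}=\sum_{i<k}T_\delta^ia_\delta$ and $\int_Ea_\delta\,dm\le\delta\nu(E)$. Hopf's maximal inequality \cite[Section 1.6]{Kr85} shows that $m(\sup_k(k\delta)^{-1}a_{k\delta}>\lambda)\le\nu(E)/\lambda$. Taking $\delta=2^{-n}\to0$ and using the monotonicity of $a_t$ in $t$, we obtain
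\begin{equation}\label{eq:hopf}
m\Big(\sup_{t>0}t^{-1}a_t>\lambda\Big)\le\nu(E)/\lambda .
\end{equation}
In the notation of the proof of Theorem \ref{thm:qv}, we have $|N^{u^{(j)}}_r|\le K_jr$. So the upper limit in the statement is at most $2\sup_{t>0}t^{-1}\EE_x[A^{\nu^{(j)}}_t]$ for each $j$. By \eqref{eq:hopf}, it exceeds $\lambda$ only on a set of measure at most $2\nu^{(j)}(E)/\lambda$, which tends to zero as $j\to\infty$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Brownian motion]\label{ex:BM}
Let $X$ be Brownian motion on $\mathbb{R}$ and $\tau$ its exit time from $(-1,1)$. For $0<\varepsilon<1$, take $u\in H^1(\mathbb{R})$ with $u=0$ on $[-1,0]$ and $u(y)=-\log\max\{1-y,\varepsilon\}$ on $[0,1]$. Then
\[
\EE_0[u(X_\tau)^2]=\tfrac12(\log\varepsilon)^2,\qquad\EE_0[\la M^u\ra_\tau]=\int_{-1}^1(1-|y|)\,u'(y)^2\,dy=|\log\varepsilon| .
\]
Hence \eqref{eq:intro} cannot hold with $\nu=C\mu_{\la u\ra}$ for a constant $C$ independent of $u$.
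\end{example}

\begin{example}[Degenerate diffusions]
Let $a$ be a locally integrable field of non-negative symmetric matrices on $\mathbb{R}^d$. Assume only that $\cE(u)=\frac12\int\nabla u\cdot a\nabla u\,dx$ is closable on $C_c^\infty(\mathbb{R}^d)$. For $u\in C_c^\infty(\mathbb{R}^d)$ and q.e. starting point, Theorem \ref{thm:qv} shows that the quadratic variation of $u(X)$ along any fine sequence is $\int_0^T(\nabla u\cdot a\nabla u)(X_t)\,dt$. No ellipticity or heat kernel bound is needed.
\end{example}

\begin{example}[The infinite-dimensional torus]
Let $X$ consist of independent standard Brownian motions in the coordinates of $E=(\mathbb{R}/\mathbb{Z})^{\mathbb{N}}$, and let $m$ be the Haar measure. By Kakutani's theorem, the law of $X_t$ under $\PP_x$ is singular with respect to $m$ for all $x$ and $t$. Thus convergence under $\PP_m$ cannot be transferred to $\PP_x$ through a density, even away from time zero. The theorems of Section \ref{sec:appl} apply to all functions in the Dirichlet space.
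\end{example}

\begin{example}[Networks]
Let $E$ be an infinite connected locally finite network. For a finite set $D$, let $H_D(x,\cdot)$ be the exit distribution of the random walk from $D$, and $g_D$ the Green kernel of the form with Dirichlet condition outside $D$. For each $u\in\cD(\cE)$, Theorem \ref{thm:main} gives a single measure $\nu$ with $\nu(E)\le C\cE(u)$ such that
\[
\sum_yH_D(x,y)\,(u(y)-u(x))^2\le\sum_{z\in D}g_D(x,z)\,\nu(\{z\})
\]
for all finite $D$ and all $x\in D$. The constant does not depend on the network.
\end{example}

\begin{example}[Subordinated Schr\"odinger operators]
Let $\cE^{\mu,\Phi}$ be the form of a subordinated Schr\"odinger operator $\Phi(-\cL+\mu)$ as in \cite{OS26}. Let $h$ be a positive superharmonic function for which the $h$-transform of this form is a regular Dirichlet form, and let $X^h$ be its Hunt process. For $u\in\cD(\cE^{\mu,\Phi})$, the process $(u/h)(X^h)$ is a strong Dirichlet process from quasi-every point. It satisfies \eqref{eq:intro} with $\nu(E)\le C\cE^{\mu,\Phi}(u,u)$. The same constant serves for all $\mu$, $\Phi$ and $h$, in both the critical and the subcritical case.
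\end{example}

\appendix
\section{Basic estimates for Dirichlet forms}\label{app}
For $t>0$, let $Q_t$ be the symmetric measure on $(E\cup\{\partial\})^2$ which equals $t^{-1}m(dx)\PP_x(X_t\in dy)$ on $E\times(E\cup\{\partial\})$ and does not charge $(\partial,\partial)$. For a function $a$, put
\[
\nabla a(x,y):=a(y)-a(x),\qquad\overline a(x,y):=\tfrac12(a(x)+a(y)).
\]
Then $\nabla(ab)=\overline a\,\nabla b+\overline b\,\nabla a$. As $t\to0$, we have, for $a,b\in\cD(\cE)$,
\begin{equation}\label{eq:Q1}
\frac12\int\nabla a\,\nabla b\,dQ_t=\frac1t\la a-T_ta,b\ra_m\longrightarrow\cE(a,b).
\end{equation}
Since $2\overline\phi\,\nabla a\nabla b=\nabla(a\phi)\nabla b+\nabla(b\phi)\nabla a-\nabla(ab)\nabla\phi$, it follows from \eqref{eq:enmeas} that
\begin{equation}\label{eq:Q2}
\int\overline\phi\,\nabla a\,\nabla b\,dQ_t\longrightarrow\int_E\phi\,d\mu_{\la a,b\ra},\qquad a,b,\phi\in\cD_b .
\end{equation}

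\begin{lemma}\label{lem:calc}
For $a,w,\phi\in\cD_b$, the following hold.
\begin{enumerate}
\item $\cE(w^2)\le\frac43\cE(w,w^3)$.
\item $\cE(a,w^3)^2\le\frac32\,\cE(w,w^3)\int_Ew^2\,d\mu_{\la a\ra}$.
\item $\big|\cE(a,w\phi)-\frac12\int_E\phi\,d\mu_{\la a,w\ra}\big|^2\le\frac12\,\cE(\phi)\int_Ew^2\,d\mu_{\la a\ra}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(x,y):=w(x)^2+w(x)w(y)+w(y)^2$. Then
\[
\nabla(w^3)=P\,\nabla w,\qquad3\overline w^{\,2}\le P\le3\overline{w^2}.
\]
Thus $(\nabla(w^2))^2=4\overline w^{\,2}(\nabla w)^2\le\frac43\nabla w\,\nabla(w^3)$, and (1) follows from \eqref{eq:Q1}. By the Cauchy--Schwarz inequality,
\[
\Big(\frac12\int P\,\nabla a\,\nabla w\,dQ_t\Big)^2\le\frac32\int\overline{w^2}\,(\nabla a)^2\,dQ_t\cdot\frac12\int\nabla w\,\nabla(w^3)\,dQ_t ,
\]
which gives (2) by \eqref{eq:Q1} and \eqref{eq:Q2}. For (3), we use the identity $\nabla a\,\nabla(w\phi)-\overline\phi\,\nabla a\,\nabla w=\overline w\,\nabla a\,\nabla\phi$ and the estimate
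\[
\Big(\frac12\int\overline w\,\nabla a\,\nabla\phi\,dQ_t\Big)^2\le\frac12\int\overline{w^2}\,(\nabla a)^2\,dQ_t\cdot\frac12\int(\nabla\phi)^2\,dQ_t ,
\]
and let $t\to0$.
\end{proof}

The next lemma is a form of Maz'ya's capacitary inequality; compare \cite[Section 2.4]{FOT11}.

\begin{lemma}\label{lem:cap}
For $\phi\in\cD(\cE)$ and $s>0$, we have $\EE_m[\sup_{t\le s}\phi(X_t)^2]\le C(\|\phi\|_m^2+s\cE(\phi))$.
\end{lemma}

\begin{proof}
Replacing $\cE$ by $s\cE$, we may assume $s=1$. Let $B$ be a Borel set of finite capacity with hitting time $\sigma_B$. By \cite[Theorems 2.1.5, 4.2.5]{FOT11}, the function $e_B(x):=\EE_x[e^{-\sigma_B}]$ equals $1$ q.e. on $B$ and satisfies $\cE_1(e_B)=\mathrm{Cap}(B)$. Moreover, $\cE_1(e_B,\psi)\ge0$ whenever $\psi\ge0$ q.e. on $B$. Taking $\psi=e_B-G_1h$ for $h\in L^2(E;m)$ with $0\le h\le1$, we get $\la e_B,h\ra_m\le\mathrm{Cap}(B)$. Hence $\PP_m(\sigma_B\le1)\le e\,\mathrm{Cap}(B)$.

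For $k\in\mathbb{Z}$, let $B_k:=\{|\phi|>2^{k+1}\}$ and $\phi_k:=(|\phi|-2^k)_+\wedge2^k$. Then $\mathrm{Cap}(B_k)\le4^{-k}\cE_1(\phi_k)$. Since $\sum_k\phi_k^2\le\phi^2$ and $\sum_k(\nabla\phi_k)^2\le(\nabla\phi)^2$, we have $\sum_k\cE_1(\phi_k)\le\cE_1(\phi)$ by \eqref{eq:Q1} and Fatou's lemma. Using the right continuity of $\phi(X)$, we conclude that
\[
\EE_m\Big[\sup_{t\le1}\phi(X_t)^2\Big]\le\sum_k4^{k+2}\,\PP_m(\sigma_{B_k}\le1)\le16e\,\cE_1(\phi).\qedhere
\]
\end{proof}

\end{document}
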